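# A short proof of decoupling for ruled hypersurfaces generated by a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved an $\ell^2(L^p)$ decoupling inequality, $2\le p\le 6$, for the hypersurface in $\mathbb R^{n+1}$ swept out by the osculating $(n-1)$-planes of a nondegenerate curve. We give a short proof whose only input is decoupling for the parabola. At all but boundedly many scales, one term dominates the Taylor expansion of the parametrization, and two coordinates then trace out a parabola. The remaining scales are handled by Cauchy–Schwarz.

## 1. The result

Let $n\ge2$ and $d=n+1$. Let $\phi:[-1,1]\to\mathbb R^d$ be a $C^{n+2}$ curve such that the matrix $\Phi(a)=(\phi'(a),\dots,\phi^{(d)}(a))$ is invertible for every $a$. Put
$$M=1+\sup_{a,t}\big|\Phi(a)^{-1}\phi^{(d+1)}(t)\big|_\infty .$$
By Cramer's rule, $M$ is bounded in terms of $n$, $\|\phi\|_{C^{n+2}}$ and the minimum of the Wronskian $|\det\Phi|$. For the moment curve $(t,t^2,\dots,t^d)$ we have $M=1$.

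The ruled hypersurface generated by $\phi$ is $\Sigma=y(\Omega)$, where
$$y(t,s)=\phi(t)+\sum_{j=1}^{n-1}s_j\phi^{(j)}(t),\qquad \Omega=[-1,1]\times[-2,2]^{n-1}.$$
For $0<\delta\le1$ put $\eta=\delta/d!$. For $Q\subset\Omega$, the neighbourhood of the cap $y(Q)$ is
$$\mathcal N_\delta(Q)=\{y(t,s)+v\phi^{(d)}(t):(t,s)\in Q,\ |v|\le\eta\}.$$
We write $\mathcal N_\delta(\Sigma)$ for $\mathcal N_\delta(\Omega)$.

The tangent hyperplane along the ruling $t=a$ is $H_a=\phi(a)+\operatorname{span}\{\phi'(a),\dots,\phi^{(n)}(a)\}$. The cap $y(Q)$ is *almost flat* if it lies within height $\delta$ of each of its tangent hyperplanes, that is,
$$y(Q)\subset H_a+[-\delta,\delta]\,\phi^{(d)}(a)/d!\qquad\text{whenever }(a,s)\in Q.$$
We say that $f$ has *spectrum in* $E$ if $f\in L^2$ and $\hat f=0$ a.e. outside $E$. We write $P_E$ for the Fourier projection onto $E$.

**Theorem.** *For every $0<\delta\le1$ there is a finite partition of $\Omega$ into boxes $Q$ with the following properties. Every cap $y(Q)$ is almost flat. For $2\le p\le6$ and all functions $f_Q$ with spectrum in $\mathcal N_\delta(Q)$,*
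$$\Big\|\sum_Qf_Q\Big\|_p\le M^{1/2}\Big(n\,e^{\sqrt{\lambda\log\lambda}}\Big)^{Cn}\Big(\sum_Q\|f_Q\|_p^2\Big)^{1/2},\qquad \lambda=3+\log\frac1\delta, \tag{1}$$
*where $C$ is an absolute constant.*

The parametrization need not be injective. To partition $\Sigma$ and $\mathcal N_\delta(\Sigma)$ themselves, assign each point that comes from several boxes to just one of them, in any measurable way. Let $E_Q\subset\mathcal N_\delta(Q)$ be the resulting pieces of $\mathcal N_\delta(\Sigma)$. Taking $f_Q=P_{E_Q}f$ in (1) gives, with one partition for all $\varepsilon>0$,
$$\|P_{\mathcal N_\delta(\Sigma)}f\|_p\le C_{n,\varepsilon}\,M^{1/2}\,\delta^{-\varepsilon}\Big(\sum_Q\|P_{E_Q}f\|_p^2\Big)^{1/2}. \tag{2}$$

This is Kemp's main theorem [K2, Theorem 1.1], including its dependence on $\phi$. The cap neighbourhoods are treated as a partition there too [K2, §9]. Section 4.3 shows that this convention is needed: for Kemp's own caps, the projection inequality is false if overlaps are counted twice.

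### Previous work

Bourgain and Demeter [BD] proved decoupling for the parabola and the cone. Guth, Maldague and Wang [GMW] obtained a polylogarithmic constant for the parabola. Kemp proved (2) for $n=2$ in [K1] and for all $n$ in [K2]. I know of no other proof for general $n$.

Two related results do not contain (2). Beltran, Guo, Hickman and Seeger [BGHS, Theorem 4.4] decouple Frenet boxes, which correspond to the region away from the singular set $s_{n-1}=0$. Li and Yang [LY] prove $\ell^p(L^p)$ decoupling, in a smaller range of $p$, for all smooth hypersurfaces in $\mathbb R^4$.

The proof in [K2, §§4–9] first treats the moment curve. It runs a nested sequence of up to $n$ decoupling iterations. These are separated by anisotropic rescalings that depend on the relative sizes of the $s_j$ and bring the caps into a standard form. A further induction on scales then passes to general curves.

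### What is new

The proof below is a single pass through the scales, carried out directly on the given curve. One estimate, (10), serves at every scale where curvature is used. There is no reduction to the moment curve, no sequence of rescaled surfaces, no standard form for caps, and no second induction.

The same argument gives the explicit bound (1) for every curve. This also recovers Kemp's quantitative bound for the moment curve (Section 4.1).

Several ingredients are borrowed. Iterating an approximation by a model surface goes back to Pramanik and Seeger [PS]. Cutting the rulings into thin slices is the standard way to pass from the parabola to the cone [BD], [D, §12.2]. Looking for a parabola in two consecutive coordinates is Kemp's idea, and the cap length (6) is essentially his. The principle that one monomial dominates outside boundedly many scales is classical; see for instance [CRW].

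## 2. The input

Let $K\ge7$ be an integer. For $1\le l\le K$ put
$$\theta_l=\Big\{(u,u^2):\tfrac{l-1}K\le u\le\tfrac lK\Big\}+[-11K^{-2},11K^{-2}]^2 .$$

**Decoupling for the parabola** ([BD], with the constant of [GMW]). *There is an absolute $c>0$ such that, if $2\le p\le6$ and each $g_l$ has spectrum in $\theta_l$, then*
$$\Big\|\sum_lg_l\Big\|_p\le D\Big(\sum_l\|g_l\|_p^2\Big)^{1/2},\qquad D=(\log K)^c. \tag{3}$$

The usual statement has disjoint pieces. This form follows by splitting the indices $l$ into $O(1)$ residue classes.

Inequality (3) also holds for functions $g_l$ on $\mathbb R^d$ with spectra in $A^{-1}(\theta_l)$, where $A:\mathbb R^d\to\mathbb R^2$ is any surjective affine map. Indeed, after an affine change of frequency variables, $A$ is the projection onto the first two coordinates. Apply (3) with the other $d-2$ spatial variables fixed, and integrate using Minkowski's inequality.

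## 3. Proof of the theorem

Fix an integer $K\ge7$. It will be chosen at the end, depending only on $\delta$.

### Step 1. Taylor's formula

Write a point of $\mathcal N_\delta(\Sigma)$ as
$$\xi=\sum_{j=0}^ds_j\phi^{(j)}(t),\qquad s_0=1,\quad s_n=0,\quad |s_d|\le\eta .$$
Given $a\in[-1,1]$, put $h=t-a$ and use the affine coordinates $x=\Phi(a)^{-1}(\xi-\phi(a))$. Expanding each $\phi^{(j)}$ about $a$ to order $d-j$ gives
$$\Big|x_i-\sum_{j=0}^i s_j\frac{h^{i-j}}{(i-j)!}\Big|\le M\sum_{j=0}^d|s_j|\frac{|h|^{d+1-j}}{(d+1-j)!},\qquad1\le i\le d. \tag{4}$$

### Step 2. The caps

Cut $[-2,2]$ at the points $\pm M\eta(1+K^{-2})^i$, $i=0,1,2,\dots$. This produces at most $5K^2\log(2/\eta)$ intervals. Their products partition $[-2,2]^{n-1}$ into boxes $S$.

Fix $S$, and put
$$b_0=1,\qquad b_j=\max\Big(M\eta,\ \sup_S|s_j|\Big)\quad(1\le j\le n-1).$$
If $j=0$ or $b_j>M\eta$, then $s_j$ is nearly constant on $S$: there is $\beta_j\in\{b_j,-b_j\}$ with
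$$|s_j/\beta_j-1|\le K^{-2}\quad\text{on }S. \tag{5}$$
Define
$$r=\min\Big\{\frac1M,\ \Big(\frac{\eta}{b_{n-1}}\Big)^{1/2},\ \min_{0\le j<n-1}\Big(\frac{b_{n-1}}{b_j}\Big)^{1/(n-1-j)}\Big\}. \tag{6}$$
Since $b_{n-1}\ge M\eta$ and every $b_j\le2M$, we have $r\ge\eta/(2M)$.

For $k\in\mathbb Z$ put $\rho_k=K^kr$. Let $\mathcal I_k$ be the partition of $[-1,1]$ into consecutive intervals of length $\rho_k$, starting at $-1$; the last one may be shorter. Our boxes are
$$Q=I\times S,\qquad I\in\mathcal I_0 .$$

These give almost flat caps. By (6), we have $Mr\le1$ and $b_jr^{d-j}\le b_{n-1}r^2\le\eta$ for $0\le j\le n-1$. For $a,t\in I$, $s\in S$ and $s_d=0$, (4) therefore gives
$$|x_d|\le\eta\sum_{l\ge2}\frac1{l!}+Mr\,\eta\sum_{l\ge3}\frac1{l!}\le\Big(2e-\frac92\Big)\eta<\eta .$$
Since $H_a=\{x_d=0\}$, this is the required flatness.

### Step 3. Most scales have a dominant term

Keep $S$ fixed. Let $N$ be the least integer with $\rho_N\ge2$. Then $\mathcal I_N=\{[-1,1]\}$ and $\rho_N\le K^2$.

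For $k\in\mathbb Z$, let $m_k\in\{0,\dots,n-1\}$ be an index $j$ maximizing $b_j\rho_k^{-j}$. Call $k\in\{1,\dots,N\}$ *good* if
$$M\rho_k\le K^{-2}\qquad\text{and}\qquad m_{k-2}=m_{k+2},$$
and *bad* otherwise.

For $j>j'$, the ratio of $b_j\rho_k^{-j}$ to $b_{j'}\rho_k^{-j'}$ is divided by at least $K$ when $k$ increases by one. Hence $m_k$ is nonincreasing and changes value at most $n-1$ times. So the second condition fails for at most $4(n-1)$ values of $k$. The first fails only when $K^{-2}/M<\rho_k\le K^2$, hence for at most $5+\log_KM$ values. Also, a good $k$ satisfies $K^k\le K^{-2}/(Mr)\le1/\eta$. Thus
$$\#\{\text{bad }k\}\le4n+1+\log_KM,\qquad \#\{\text{good }k\}\le\log_K(1/\eta). \tag{7}$$

### Step 4. A good scale gives a parabola

Let $k$ be good, and write $\rho=\rho_k$ and $m=m_k$. Then
$$b_j\rho^{-j}\le K^{-2}\,b_m\rho^{-m}\qquad(0\le j\le n-1,\ j\ne m). \tag{8}$$
For $j>m$ this follows from the maximality of $m$ at $k-2$. For $j<m$ it follows from its maximality at $k+2$.

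The thickness of the neighbourhood is negligible too:
$$M\eta\le K^{-2}b_m\rho,\qquad\text{and}\qquad \eta\le K^{-2}b_m\rho^2\ \text{ if }m=n-1. \tag{9}$$
Indeed, if $m<n-1$, then $M\eta\le b_{m+1}\le K^{-2}b_m\rho$ by (8). If $m=n-1$, then the first and third entries in (6) are at least $\rho$, by goodness and (8). Since $\rho\ge Kr$, the minimum must be the second entry. So $\eta=b_mr^2\le K^{-2}b_m\rho^2$, and the first inequality in (9) follows because $M\rho\le1$.

In particular $b_m>M\eta$, so (5) applies to $s_m$. Write $\beta=\beta_m$.

Now let $J\in\mathcal I_k$ have left endpoint $a$, and let $\xi\in\mathcal N_\delta(J\times S)$. Write $t=a+\rho u$ with $0\le u\le1$. For $i\in\{m+1,m+2\}$, divide (4) by $b_m\rho^{i-m}$. Apart from its factorial, every term of the two sums, other than the term $j=m$ on the left, is then at most $K^{-2}$ in size:

- On the left, the terms with $j\le n-1$ and $j\ne m$ are covered by (8).
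- On the left, the term $j=d$ occurs only if $i=d$, which forces $m=n-1$. It is at most $\eta/(b_m\rho^2)\le K^{-2}$, by (9).
- On the right, the terms with $j\le n-1$ are at most $M\rho^{d+1-i}\le M\rho\le K^{-2}$.
- On the right, the term $j=d$ is at most $M\eta/(b_m\rho)\le K^{-2}$, by (9).
- The terms with $j=n$ vanish.

The reciprocal factorials on the two sides add up to at most $2e-1<5$. Therefore
$$\Big|\frac{x_i}{\beta\rho^{i-m}}-\frac{s_m}{\beta}\,\frac{u^{i-m}}{(i-m)!}\Big|\le5K^{-2}. \tag{10}$$
Consider the surjective affine map
$$A\xi=\Big(\frac{x_{m+1}}{\beta\rho},\ \frac{2x_{m+2}}{\beta\rho^2}\Big),$$
which depends only on $S$, $k$ and $J$. By (5) and (10),
$$|A\xi-(u,u^2)|_\infty\le11K^{-2}.$$
So if $J'$ is the $l$-th interval of $\mathcal I_{k-1}$ inside $J$, then $A$ maps $\mathcal N_\delta(J'\times S)$ into $\theta_l$.

### Step 5. Multiplying the losses

For $J\in\mathcal I_k$ with $0\le k\le N$, put $f_J=\sum_{I\in\mathcal I_0,\,I\subset J}f_{I\times S}$. This function has spectrum in $\mathcal N_\delta(J\times S)$. For $k\ge1$,
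$$\|f_J\|_p\le D_k\Big(\sum_{J'\in\mathcal I_{k-1},\,J'\subset J}\|f_{J'}\|_p^2\Big)^{1/2}.$$
Here $D_k=D$ for good $k$, by Step 4 and Section 2, and $D_k=K^{1/2}$ for bad $k$, by Cauchy–Schwarz.

Apply this for $k=N,N-1,\dots,1$ and use (7). Then sum over the at most $(5K^2\log(2/\eta))^{n-1}$ boxes $S$ by Cauchy–Schwarz. We obtain
$$\Big\|\sum_Qf_Q\Big\|_p\le M^{1/2}K^{3n}\big(5\log(2/\eta)\big)^{n/2}D^{\log_K(1/\eta)}\Big(\sum_Q\|f_Q\|_p^2\Big)^{1/2}. \tag{11}$$

Finally take $K=\lceil e^{\sqrt{\lambda\log\lambda}}\rceil$, which is at least $7$ because $\lambda\ge3$. Then
$$\log K\le2\sqrt{\lambda\log\lambda},\qquad \frac{\log D}{\log K}\le2c\sqrt{\frac{\log\lambda}{\lambda}},\qquad\log\frac2\eta\le\lambda+d\log d .$$
So the logarithm of the constant in (11) is at most
$$\tfrac12\log M+O\big(n\sqrt{\lambda\log\lambda}+n\log n\big).$$
This proves (1). $\qquad\blacksquare$

For (2) alone, the bound $D\le C_\varepsilon K^\varepsilon$ of [BD] suffices in (11).

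## 4. Complements

Nothing in this section is used in the proof above.

### 4.1. The explicit bound for the moment curve

Take $M=1$. Since $\sqrt{\lambda\log\lambda}\le\varepsilon\lambda+\varepsilon^{-1}\log\lambda$, the constant in (1) is at most
$$n^{Cn}\,(e^3/\delta)^{Cn\varepsilon}\,\lambda^{Cn/\varepsilon}.$$
For $\delta\le1/2$, $0<\varepsilon\le1$ and a large absolute constant $\kappa$, this is at most
$$(60\delta^{-\varepsilon/2})^{\kappa n/2}\,n^{1/2}\,\big(\kappa\log(1/\delta)\big)^{\kappa\varepsilon^{-1}n\log n},$$
which is the constant in [K2, Theorem 1.2].

### 4.2. Dyadic caps

The thin boxes $S$ were used only to freeze the factor $s_m/\beta$ in (10). One may instead cut at the points $\pm2^iM\eta$, so that $s_m/\beta\in[1/2,1]$.

If $m=0$, nothing changes. If $m\ge1$, the proof of (10) also works for $i=m$, and gives
$$\Big(\frac{x_m}{\beta},\frac{x_{m+1}}{\beta\rho},\frac{2x_{m+2}}{\beta\rho^2}\Big)=\frac{s_m}\beta\,(1,u,u^2)+O(K^{-2}).$$
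Decoupling for the cone [BD, Theorem 1.2] gives (3), with constant $C_\varepsilon K^\varepsilon$, for the $O(K^{-2})$-neighbourhoods of the sectors
$$\{\sigma(1,u,u^2):\tfrac12\le\sigma\le1,\ \tfrac{l-1}K\le u\le\tfrac lK\}.$$
Using this in Step 5 proves (2) for the boxes $I\times S$ with $S$ dyadic and $I$ of length (6).

The further regrouping into almost rectangular caps, sketched in the appendix of [K2], is not part of the main theorem there and is not treated here.

### 4.3. Why overlaps are counted once

Take the moment curve with $n=3$, and let $p=6$. The caps of [K2, Theorem 1.3] come from boxes $Q=I\times S$ with $S$ dyadic, and $|I|\sim\delta^{1/2}$ where $|s_1|,|s_2|\sim1$. We show that for these caps (2) fails if $E_Q$ is replaced by the overlapping sets $\mathcal N_\delta(Q)$.

Identify $\xi\in\mathbb R^4$ with the polynomial $q(z)=z^4-4\xi_1z^3+6\xi_2z^2-4\xi_3z+\xi_4$. Then $y(t,s)+(0,0,0,v)$ becomes
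$$(z-t)^4-4s_1(z-t)^3+12s_2(z-t)^2+v,$$
so $t$ is a critical point of $q$ with critical value $v$.

Two sheets of $\Sigma$ cross at $(z^2-\frac19)^2$, where $t=\pm\frac13$ and $s=(\mp\frac13,\frac1{27})$. Near this polynomial, the critical points $t_1,t_2$ near $\pm\frac13$ and their critical values $v_1,v_2$ are smooth coordinates, by Hermite interpolation. For small $\delta$, the set $\mathcal N_\delta(\Sigma)$ is locally $\{|v_1|\le\delta\}\cup\{|v_2|\le\delta\}$.

Choose bump functions $\chi_1,\chi_2$ of integral one, supported close to $\pm\frac13$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\int\psi=0$ and $\int_{-1}^1\psi=1$. Define $f$ by
$$\hat f(\xi)\,d\xi=\prod_{j=1}^2\chi_j(t_j)\,\psi(v_j/\delta)\,dt_j\,dv_j .$$
Inclusion–exclusion gives $P_{\mathcal N_\delta(\Sigma)}f(0)=-\delta^2$. By Bernstein's inequality,
$$\|P_{\mathcal N_\delta(\Sigma)}f\|_6\gtrsim\delta^2.$$

Only $O(\delta^{-1/2})$ of the functions $F=P_{\mathcal N_\delta(Q)}f$ are nonzero. Up to exchanging the indices, each is the projection of $f$ onto $\{t_1\in I,\ |v_1|\le\delta\}$. Hence $\|F\|_2\lesssim\delta^{5/4}$.

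To bound $F(x)$, fix $t_1$ and $v_1$, and write $q=v_1+(z-t_1)^2(z^2+\alpha z+\gamma)$. The phase $x\cdot\xi$ is a constant plus $w\cdot(\alpha,\gamma)$, for some $w\in\mathbb R^2$. The integral in $(t_2,v_2)$ satisfies two bounds:

- It is $O(\delta^2|w|)$, because $\int\psi=0$.
- It is $O(\delta|w|^{-1/2})$ by van der Corput's lemma, because $t_2\mapsto(\alpha,\gamma)$ is a small smooth perturbation of the parabola $(-2t_2,t_2^2)$.

So this integral is $O(\delta^{4/3})$. Integrating in $(t_1,v_1)$ gives $\|F\|_\infty\lesssim\delta^{3/2+4/3}=\delta^{17/6}$. Since $\|F\|_6\le\|F\|_2^{1/3}\|F\|_\infty^{2/3}$,
$$\Big(\sum_Q\|P_{\mathcal N_\delta(Q)}f\|_6^2\Big)^{1/2}\lesssim\delta^{-1/4+5/12+17/9}=\delta^{2+1/18}.$$
The doubly counted inequality therefore has constant $\gtrsim\delta^{-1/18}$. Inequality (1) itself needs no convention about overlaps.

## References

[BD] J. Bourgain and C. Demeter, *The proof of the $l^2$ decoupling conjecture*, Ann. of Math. 182 (2015), 351–389.

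[BGHS] D. Beltran, S. Guo, J. Hickman and A. Seeger, *Sobolev improving for averages over curves in $\mathbb R^4$*, arXiv:2102.08806.

[CRW] A. Carbery, F. Ricci and J. Wright, *Maximal functions and Hilbert transforms associated to polynomials*, Rev. Mat. Iberoamericana 14 (1998), 117–144.

[D] C. Demeter, *Fourier Restriction, Decoupling, and Applications*, Cambridge Studies in Advanced Mathematics 184, Cambridge University Press, 2020.

[GMW] L. Guth, D. Maldague and H. Wang, *Improved decoupling for the parabola*, J. Eur. Math. Soc. 26 (2024), 875–917.

[K1] D. Kemp, *Decouplings for surfaces of zero curvature*, arXiv:1908.07002.

[K2] D. Kemp, *Decoupling for ruled hypersurfaces generated by a curve*, arXiv:2407.05225.

[LY] J. Li and T. Yang, *Decoupling for degenerate hypersurfaces*, arXiv:2507.02134.

[PS] M. Pramanik and A. Seeger, *$L^p$ regularity of averages over curves and bounds for associated maximal operators*, Amer. J. Math. 129 (2007), 61–103.
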